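# Decoupling and limit theorems for general *U*-statistics of continuous semimartingales

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reduce the asymptotic theory of even $U$-statistics of high frequency increments of a continuous Itô semimartingale to that of independent Gaussian variables. The kernels need only be measurable, and they may depend on the sample size and on the indices of the observations. Under a variance bound that involves only independent variables, the Hoeffding components have the same stable limits as they would if the volatility were independent of the driving Brownian motion. For symmetric statistics this holds under the standard assumptions on the volatility. For arbitrary dependence on the indices it holds when the diffusion coefficients of the volatility are Hölder continuous of order greater than $1/4$, and this exponent is sharp. We deduce the limit law of degenerate $U$-statistics of every rank, a fourth moment theorem, Poisson limits and the validity of randomization tests.

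*AMS subject classifications.* Primary 60F05; secondary 60G44, 60H05, 62G20.

*Key words.* Decoupling, high frequency data, leverage effect, semimartingales, stable convergence, $U$-statistics.

## 1. Introduction

The limit theory for $U$-statistics of independent variables goes far beyond Hoeffding's central limit theorem [10]. Degenerate kernels lead to multiple Wiener–Itô integrals [8, 21]. Kernels that change with the sample size or with the indices lead to new normal limits [6, 9] and to Poisson limits [2, 22]. Much of nonparametric testing rests on these results.

Early work on high frequency data, such as [4], assumed the volatility to be independent of the driving Brownian motion. The increments are then conditionally independent and Gaussian, so the classical theory applies. This assumption excludes the leverage effect as well as state-dependent volatility. It has been removed for one class of statistics after another by means of Jacod's stable limit theorem [11]; see [3, 12, 15, 23, 24].

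For $U$-statistics this was done by Podolskij, Schmidt and Ziegel [20]. They proved a functional stable central limit theorem at rate $\sqrt n$ for a fixed, even, continuously differentiable kernel. Podolskij, Schmidt and Vetter [19] treated processes with jumps, again for fixed smooth kernels. To our knowledge, no general result covers degenerate kernels or kernels that depend on $n$.

We prove one theorem that transfers the classical results to semimartingales. Consider the $q$-dimensional process
$$X_t=X_0+\int_0^t a_s\,ds+\int_0^t\sigma_s\,dW_s,\qquad t\in[0,1],$$
and its scaled increments $Y_i=\sqrt n\,(X_{i/n}-X_{(i-1)/n})$. Let $\widehat Y_i$ be $\sigma_{(i-1)/n}$ times a standard Gaussian vector, these vectors being independent of each other and of the original $\sigma$-algebra $\mathcal F$. We study all statistics of the form
$$T_n(x_1,\dots,x_n)=\sum_{|A|\le d}H_{n,A}(x_A),\tag{1.1}$$
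where $A$ runs over subsets of $\{1,\dots,n\}$ and the kernels are measurable and even in each argument. This class contains complete, incomplete and weighted $U$-statistics, multipower variations and quadratic estimators of the volatility of volatility.

Put $m_n=\mathbb E[T_n(\widehat Y)\mid\mathcal F]$. Suppose that the variance of $T_n$ stays bounded under a certain family of product measures. Our main result, Theorem 4.2, gives
$$\mathbb E\big[\xi\,g(T_n(Y)-m_n)\big]-\mathbb E\big[\xi\,g(T_n(\widehat Y)-m_n)\big]\longrightarrow0$$
for every bounded $\mathcal F$-measurable $\xi$ and every bounded Lipschitz function $g$. The same holds for the higher Hoeffding components on their own scales. No limit is assumed to exist, and limits need not be Gaussian.

For symmetric statistics we need only the assumptions on $\sigma$ made in [20]. For general statistics (1.1) the diffusion coefficients of $\sigma$ must be Hölder continuous of some order $\gamma>1/4$. The conclusion fails for every $\gamma<1/4$.

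One consequence is the degenerate counterpart of the theorem in [20]. On the event that a square integrable kernel has rank $k$, its $U$-statistic converges at rate $n^{k/2}$ to a sum of multiple Wiener–Itô integrals of orders $k,k-2,\dots$. The lower order terms come from the variation of $\sigma$ and are absent for i.i.d. data.

Two earlier methods are close in spirit. Mykland and Zhang [16] pass to a contiguous measure under which each increment is Gaussian given the past. The volatility still depends on earlier increments there, so the increments are not independent given its path. The principle of conditioning [13, 18] does produce conditionally independent summands, but it applies to adapted sums. The Hoeffding kernels of $T_n$ depend on the whole path of $\sigma$, an obstacle pointed out in [20, Remark 3].

Our proof borrows three ideas. We apply Itô's formula to a Gaussian expectation with running volatility, as in Alòs [1], and iterate as in the parametrix method. We split conditional laws in the manner of Nummelin [17]. We also use approximation by functions of low degree, as in the theory of noise stability [5].

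Section 2 fixes the setting, and Section 3 contains two basic estimates. The decoupling theorem is proved in Section 4. Section 5 derives stable limit theorems, and Section 6 gives statistical applications. Technical arguments are collected in Section 7.

## 2. Preliminaries

The process $X$ is defined on a filtered space $(\Omega,\mathcal F,(\mathcal F_t),\mathbb P)$ satisfying the usual conditions. We use two assumptions.

**(A)** The $q\times q$ matrix $\sigma_t$ is invertible for all $t$, and
$$\sigma_t=\sigma_0+\int_0^t\tilde a_s\,ds+\int_0^t\tilde\sigma_s\,dW_s+\int_0^t\tilde v_s\,dV_s .$$
Here $(W,V)$ is a finite-dimensional $(\mathcal F_t)$-Brownian motion, $a$ and $\tilde a$ are progressively measurable and locally bounded, and $\tilde\sigma$ and $\tilde v$ are adapted and càdlàg.

**(A$_\gamma$)** Assumption (A) holds, and the paths of $\tilde\sigma$ and $\tilde v$ are Hölder continuous of order $\gamma$.

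If $\tilde\sigma$ and $\tilde v$ are continuous Itô semimartingales with locally bounded coefficients, then (A$_\gamma$) holds for all $\gamma<1/2$.

Let $c=\sigma\sigma^\top$, and write $\Phi_c$ and $\varphi_c$ for the law and the density of $\mathcal N(0,c)$. We set $[n]=\{1,\dots,n\}$ and $I_i=((i-1)/n,i/n]$. For a process $B$ we write $B_{(i)}=B_{(i-1)/n}$ and $\Delta_iB=B_{i/n}-B_{(i)}$. Further, $\Phi_{(i)}=\Phi_{c_{(i)}}$, and $\boldsymbol\Phi=\Phi_{(1)}\otimes\dots\otimes\Phi_{(n)}$ is the conditional law of $\widehat Y$. The symbol $\sum^{\ne}$ denotes a sum over distinct indices, and $C$ is a generic constant.

Fix a probability measure $\nu$ on $\mathbb R^q$ with an even density, also called $\nu$, such that $\varphi_c/\nu$ is bounded for every positive definite $c$. An example is $\nu(x)\propto e^{-|x|}$. Let $\mathbb H$ be the space of even functions in $L^2(\nu)$.

A *statistic of degree $d$* is a function (1.1) with $H_{n,A}\in\mathbb H^{\otimes|A|}$. Let $\mu=\mu_1\otimes\dots\otimes\mu_n$ be a product law whose factors have bounded $\nu$-densities. The Hoeffding decomposition under $\mu$ is $T=\sum_{k=0}^d\pi_k^\mu T$, where
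$$\pi_k^\mu T(x)=\sum_{|A|=k}\int T\,d\Big(\bigotimes_{i\in A}(\delta_{x_i}-\mu_i)\otimes\bigotimes_{i\notin A}\mu_i\Big).$$
In particular, $\pi_0^{\boldsymbol\Phi}T_n=m_n$.

Let $\mathcal P_n$ be the set of product laws such that $\frac12\le d\mu_i/d\nu\le\frac32$ for all $i$, and $\mu_{i+1}\ne\mu_i$ for at most $d$ indices $i$. A sequence $(T_n)$ of statistics of degree $d$ is called *$k$-admissible*, $1\le k\le d$, if
$$\sup_n\sup_{\mu\in\mathcal P_n}\sum_{j=k}^d\|\pi_j^\mu T_n\|^2_{L^2(\mu)}<\infty.\tag{2.1}$$
For $k=1$ this says that $\operatorname{var}_\mu(T_n)$ is bounded. The condition does not involve $X$.

**Remark 1.** (i) For $\mu\in\mathcal P_n$, orthogonality gives
$$\|\pi_k^\mu T_n\|_{L^2(\mu)}^2\le C\sum_{|B|=k}\Big\|\sum_{A\supset B}\int|H_{n,A}|\,d\nu^{\otimes(A\setminus B)}\Big\|^2_{L^2(\nu^{\otimes B})}.\tag{2.2}$$
Hence a $U$-statistic with a fixed kernel in $\mathbb H^{\otimes d}$, multiplied by $n^{k/2}$, is $k$-admissible for every $k$.

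(ii) The multipower statistic $n^{-1/2}\sum_iH(x_i,\dots,x_{i+d-1})$ is $1$-admissible for every $H\in\mathbb H^{\otimes d}$.

(iii) Let $f\in L^4(\nu)$ be even, and let $\bar f_b$ be the average of $f(x_i)$ over the $b$th block of $\lfloor\sqrt n\rfloor$ indices. The volatility of volatility statistic $n^{1/4}\sum_b(\bar f_{b+1}-\bar f_b)^2$ is $1$-admissible. Indeed, the summands are $1$-dependent. A bounded number of them have variance $O(n^{-1/2})$, and the others have variance $O(n^{-1})$.

## 3. Conditional densities and multilinear forms

In Section 7.1 we show that all proofs may be carried out under the following condition:
$$a=0,\quad\tilde v=0,\quad\sigma=\sigma^\top,\quad C^{-1}I\le\sigma\le CI,\quad\tilde a\text{ and }\tilde\sigma\text{ are bounded}.\tag{3.1}$$
Write $\mathbb E_{i-1}=\mathbb E[\,\cdot\mid\mathcal F_{(i-1)/n}]$ and
$$w_i=n^{-1/2}+\mathbb E_{i-1}\Big[\sup_{s\in I_i}|\tilde\sigma_s-\tilde\sigma_{(i)}|^2\Big]^{1/2}.$$
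Since $\tilde\sigma$ is bounded and càdlàg, $n^{-1}\sum_i\mathbb Ew_i^2\to0$. Under (A$_\gamma$) with $\gamma>1/4$ we may also assume, after decreasing $\gamma$, that
$$w_i\le Cn^{-\gamma},\qquad 1/4<\gamma<1/2.\tag{3.2}$$

Let $\Lambda$ be twice the upper bound for $c$ given by (3.1). Put $\varphi^*=\varphi_{\Lambda I}$ and $\|f\|_*^2=\int f^2\varphi^*$. The following lemma removes the need for smooth kernels. It is proved in Section 7.2.

**Lemma 3.1.** *For all large $n$, the law of $Y_i$ given $\mathcal F_{(i-1)/n}$ has a density $p_i$ with the following properties.*

(a) $|p_i-\varphi_{c_{(i)}}|\le Cn^{-1/2}\varphi^*$.

(b) *If $f$ is even, then* $|\int f\,(p_i-\varphi_{c_{(i)}})|\le Cn^{-1/2}w_i\|f\|_*$.

(c) *If $M^\perp$ is a square integrable martingale orthogonal to $W$, then*
$$|\mathbb E_{i-1}[f(Y_i)\Delta_iM^\perp]|\le Cn^{-1/2}\|f\|_*\,\mathbb E_{i-1}[|\Delta_iM^\perp|^2]^{1/2}.$$

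We also need to separate the variables in $\varphi_c(x)$. The map $c\mapsto\varphi_c/\nu-1$ is $C^\infty$ from the positive definite matrices to the bounded even functions with $\nu$-mean zero. Multiply it by a cutoff and expand it in a Fourier series on a cube. The coefficients decay faster than any power in the supremum norm. Sharing this decay between two factors, we obtain
$$\frac{d\Phi_{c_t}}{d\nu}=1+\sum_m\theta_t^m\psi_m,\qquad\sum_m\|\psi_m\|_\infty^2<\infty.\tag{3.3}$$
The $\psi_m$ are even with $\nu$-mean zero, and $\theta_t$ is a smooth $\ell^2$-valued function of $\sigma_t$. Thus $\theta$ is a bounded Itô process with bounded coefficients. Treating its drift and its martingale part separately gives
$$\Big\|\frac1n\sum_{i\le nt}\theta_{(i)}-\int_0^t\theta_s\,ds\Big\|_{L^2}\le\frac Cn.\tag{3.4}$$

From now on we use a filtration $(\mathcal G_i)$ obtained by adding to $\mathcal F_{i/n}$ the auxiliary variables with index at most $i$. These variables are independent of each other and of $\mathcal F$, and include those that define $\widehat Y$. We keep the notation $\mathbb E_{i-1}$ for conditioning on $\mathcal G_{i-1}$.

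A *noise* on a separable Hilbert space $\mathbb B$ is a family $(N_i)_{i\le n}$ of linear maps from $\mathbb B$ to $L^2(\mathbb P)$. It has *size at most $\lambda$* if $N_i(h)=M_i(h)+\langle D_i,h\rangle$, where $M_i(h)$ is a martingale difference sequence and, almost surely,
$$\mathbb E_{i-1}[M_i(h)^2]\le\lambda^2|h|^2,\qquad\sum_i|D_i|^2\le\lambda^2.$$
The vectors $D_i$ need not be adapted. For a deterministic kernel $K:[n]^m\to\mathbb B_1\otimes\dots\otimes\mathbb B_m$ we put $|K|^2=\sum_{\mathbf i}|K(\mathbf i)|^2$ and
$$J(K;N^1,\dots,N^m)=\sum_{\mathbf i}^{\ne}(N^1_{i_1}\otimes\dots\otimes N^m_{i_m})(K(\mathbf i)).$$
We call the $m$ positions in this form its *slots*.

**Lemma 3.2.** *If $N^l$ has size at most $\lambda_l$ for each $l$, then*
$$\|J(K;N^1,\dots,N^m)\|_{L^2}\le C_m\,\lambda_1\cdots\lambda_m\,|K|.$$

*Proof.* We take $K$ of finite rank; the bound then defines $J$ for all $K$. Suppose first that all $D$-parts vanish, and treat each ordering of the indices separately. If $i_m$ is the largest index, the sum equals $\sum_iM^m_i(\Xi_i)$. Here $\Xi_i$ is $\mathcal G_{i-1}$-measurable, and its coordinates are forms with $m-1$ slots. The second moment is at most $\lambda_m^2\sum_i\mathbb E|\Xi_i|^2$, and we conclude by induction and Parseval's identity.

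In general, expand $N^l=M^l+D^l$. In each term apply the Cauchy–Schwarz inequality pathwise to the indices and coordinates of the $D$-slots, and then use the first case. ∎

Our basic noises on $\mathbb H$ are
$$N_i=\delta_{Y_i}-\Phi_{(i)},\qquad\widehat N_i=\delta_{\widehat Y_i}-\Phi_{(i)}.$$
By Lemma 3.1 both have bounded size, and the $D$-part of $N$ satisfies $\sum_i|D_i|^2\le Cn^{-1}\sum_iw_i^2$. Since $p_i\le C\nu$, forms in these noises agree almost surely with the corresponding integrals against signed measures.

A Hilbert space valued process $B_t=\int_0^tb_s\,ds+\int_0^t\beta_s\,dW_s$ is called *regular* if $b$ and $\beta$ are bounded and progressively measurable, $\beta$ is continuous, and $\mathbb E_{i-1}[\sup_{s\in I_i}|\beta_s-\beta_{(i)}|^2]\to0$ uniformly in $i$ and $\omega$. Then $\dot B_i=\sqrt n\,\Delta_iB$ is a noise of bounded size.

Finally, $\nabla_l$ denotes the backward difference in the index of slot $l$. For a Hilbert space valued sequence $(g_s)_{s\le n}$ and $1\le\ell\le n$, averaging over a window of length $\ell$ gives
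$$\max_s|g_s|^2\le\frac2\ell\sum_s|g_s|^2+2\ell\sum_s|\nabla g_s|^2.\tag{3.5}$$

## 4. Decoupling theorem

### 4.1. Stable equivalence

Let $S_n$ and $\widehat S_n$ be random vectors on an extension of the probability space. We call them *stably equivalent* if
$$\mathbb E\big[\xi\,\big(g(S_n)-g(\widehat S_n)\big)\big]\to0$$
for all bounded Lipschitz $g$ and all bounded $\mathcal F$-measurable $\xi$. In that case $S_n$ converges stably if and only if $\widehat S_n$ does, and the limits agree. In particular, $S_n\xrightarrow{\rm st}S$ whenever the $\mathcal F$-conditional law of $\widehat S_n$ converges weakly, in probability, to that of $S$.

### 4.2. Decoupling of multilinear forms

We first treat deterministic kernels.

**Proposition 4.1.** *Let $J_n$ be a vector with a fixed number of coordinates, each of the form*
$$J(K_n;N,\dots,N,\dot B^1,\dots,\dot B^r).$$
*The numbers of slots and the regular processes $B^1,\dots,B^r$ may depend on the coordinate but not on $n$. Assume that $|K_n|$ is bounded, and that $|\nabla_lK_n|\to0$ for every slot $l$ carrying a process $B$ with nonzero martingale part. Let $\widehat J_n$ be obtained by replacing $N$ with $\widehat N$. Then $J_n$ and $\widehat J_n$ are stably equivalent.*

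*Proof.* We proceed in five steps and write $B$ for any of the regular processes.

(i) We construct independent Gaussian innovations. Fix $\eta\in(0,1/2)$. Depending on $\eta$, we take $R$ large and then $\delta\in(0,\eta)$ small.

By continuity there are adapted right-continuous step processes $\bar\sigma$ and $\bar\beta$, with finitely many values and finitely many deterministic jump times, such that
$$\tau=\inf\{t:|\sigma_t-\bar\sigma_t|+|\beta_t-\bar\beta_t|>\delta\text{ for some }B\}$$
satisfies $\mathbb P(\tau\le1)\le\eta$. We choose $\bar\sigma$ symmetric and within the bounds in (3.1), and $\bar\beta=0$ if $\beta=0$. We also choose random $L^2([0,1])$-functions $\bar b$ with finitely many values such that, with probability at least $1-\eta$, all the norms $\|b-\bar b\|_{L^2}$ are at most $\eta$.

Put $\bar c=\bar\sigma^2$, $\chi_i=\mathbf 1\{(i-1)/n<\tau\}$ and $\kappa(z)=(1-\eta)\mathbf 1\{|z|\le R\}$. On $\{\chi_i=1\}$, Lemma 3.1(a) gives
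$$|p_i-\varphi_{\bar c_{(i)}}|\le C(\delta+n^{-1/2})\varphi^*.\tag{4.1}$$
Hence, for small $\delta$ and large $n$, the conditional density $\tilde p_i$ of $\bar\sigma_{(i)}^{-1}Y_i$ satisfies $\tilde p_i\ge\chi_i\kappa\varphi_I$.

Using auxiliary randomness, we *accept* the value $z=\bar\sigma_{(i)}^{-1}Y_i$ with probability $\chi_i\kappa(z)\varphi_I(z)/\tilde p_i(z)$, and then set $Z_i=z$. On rejection we draw $Z_i$ afresh from the density proportional to $(1-\chi_i\kappa)\varphi_I$. We construct $\widehat Z_i$ from $\widehat Y_i$ in the same way. Then $\mathbf Z_i=(Z_i,\widehat Z_i)$ is standard Gaussian in $\mathbb R^{2q}$ and independent of $\mathcal G_{i-1}$.

Let $\zeta_i=\kappa(Z_i)Z_i$. Given $\mathcal G_{i-1}$ and $\mathbf Z_i$, acceptance has probability $\chi_i\kappa(Z_i)$. Given $\mathcal G_{i-1}$ and rejection, $Y_i$ is independent of $\mathbf Z_i$. It is also centered, because $\mathbb E_{i-1}Y_i=0$ and $\kappa$ is even. Therefore
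$$\mathbb E[Y_i\mid\mathcal G_{i-1},\mathbf Z_i]=\chi_i\bar\sigma_{(i)}\zeta_i.\tag{4.2}$$

(ii) We replace the noises by
$$N_i'=\delta_{\bar\sigma_{(i)}Z_i}-\Phi_{\bar c_{(i)}},\qquad\widehat N_i'=\delta_{\bar\sigma_{(i)}\widehat Z_i}-\Phi_{\bar c_{(i)}},\qquad\dot B_i'=\bar\beta_{(i)}\zeta_i+\sqrt n\int_{I_i}\bar b_s\,ds,$$
and call the resulting vectors $J_n'$ and $\widehat J_n'$.

Suppose that $\chi_i=1$. The variables $Y_i$ and $\bar\sigma_{(i)}Z_i$ differ only on rejection. By (4.1), their conditional laws restricted to that event have densities at most
$$C(\delta+n^{-1/2})\varphi^*+\big(1-\kappa(\bar\sigma_{(i)}^{-1}\,\cdot\,)\big)\varphi_{\bar c_{(i)}}\le C\eta\,\varphi^*$$
for large $R$ and $n$. So the martingale part of $\chi_i(N_i-N_i')$ has size at most $C\eta^{1/2}$. The same holds for $\widehat N$.

Next, $\sqrt n\int_{I_i}\beta\,dW$ and $\bar\beta_{(i)}\bar\sigma_{(i)}^{-1}Y_i$ differ by at most $C\delta+o(1)$ in conditional $L^2$-norm. Rejection has conditional probability at most $C\eta$, fourth moments are bounded, and $\mathbb E|Z_i-\zeta_i|^2\le C\eta$. So the martingale part of $\chi_i(\dot B_i-\dot B_i')$ has size at most $C\eta^{1/4}$.

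Let $\Omega_n$ be the event that $\tau>1$, that $\|b-\bar b\|_{L^2}\le\eta$ for all $B$, and that $n^{-1}\sum_iw_i^2\le\eta$. It has probability at least $1-3\eta$ for large $n$. On $\Omega_n$ each difference of noises coincides with a noise of size at most $C\eta^{1/4}$. Replacing one slot at a time and using Lemma 3.2, we get
$$\mathbb E\big[(|J_n-J_n'|+|\widehat J_n-\widehat J_n'|)\mathbf 1_{\Omega_n}\big]\le C\eta^{1/4},$$
with $C$ independent of $\eta$. It therefore suffices to treat $J_n'$ and $\widehat J_n'$ for fixed $\eta$.

The collection $(\bar\sigma,\bar\beta,\bar b)$ takes finitely many values, and the indicator of each value can be absorbed into $\xi$. For a fixed value we have $J_n'=Q_n(Z,\zeta)$ and $\widehat J_n'=Q_n(\widehat Z,\zeta)$ with a deterministic map $Q_n$. As functions of $\mathbf Z=(\mathbf Z_i)$, both have bounded Hoeffding degree and are bounded in $L^2$. With
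$$\Psi_n=g(Q_n(Z,\zeta))-g(Q_n(\widehat Z,\zeta)),$$
it remains to prove that $\mathbb E[\xi\Psi_n]\to0$ for all bounded $\mathcal F_1$-measurable $\xi$.

(iii) Put $S_n(s,t)=n^{-1/2}\sum_{s\le(i-1)/n<t}\zeta_i$. A sequence $P_n$ is called *elementary on $[0,v]$* if it is a fixed polynomial in finitely many $S_n(s,t)$ with $t\le v$. We show that
$$\mathbb E[P_n\Psi_n]\to0\quad\text{for every elementary }P_n.\tag{4.3}$$
The sums $S_n(s,t)$ are forms of the same type as $Q_n$, so we append them to $Q_n$. As $P_n$ is bounded in $L^2$, it is enough to show that the laws of $Q_n(Z,\zeta)$ and $Q_n(\widehat Z,\zeta)$ have the same limits along subsequences.

After expanding $\dot B'$, each slot is an $N$-slot, a $\zeta$-slot or a deterministic slot. For a $\zeta$-slot $l$, inequality (3.5) and $|\nabla_lK_n|\to0$ imply
$$\sum_{(i_p)_{p\ne l}}\max_{i_l}|K_n(\mathbf i)|^2\to0.\tag{4.4}$$
Fix $\ell$ and cut $[n]$ into blocks of length $\ell$. Average $K_n$ over blocks in each $\zeta$-slot. Then set it to zero whenever a $\zeta$-index shares a block with another index, lies in a block where $\bar\beta$ jumps, or lies in the incomplete last block. By $|\nabla_lK_n|\to0$ and (4.4), this changes $K_n$ by $o(1)$ in norm. By Lemma 3.2 it changes $Q_n$ by $o(1)$ in $L^2$. The new form depends on its argument $\zeta$ only through the block sums $U_b=\ell^{-1/2}\sum_{i\in b}\zeta_i$.

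Since the kernels are even, the $N$-slots depend only on the unordered pairs $[Z_i]=\{Z_i,-Z_i\}$. Given these pairs, the $\zeta_i$ are bounded vectors with independent symmetric signs. By the law of large numbers and Lindeberg's theorem, the conditional law of $U_b$ converges to $\mathcal N(0,\operatorname{cov}\zeta_1)$ as $\ell\to\infty$. The convergence holds in mean square for the quadratic Wasserstein distance.

Choose optimal couplings measurably [25, Corollary 5.22], independently for each block. This gives Gaussian vectors $U_b^*$ that are independent of $([Z_i])_i$ and $\widehat Z$ and satisfy $\mathbb E|U_b-U_b^*|^2=\varepsilon_\ell$, where $\varepsilon_\ell\to0$.

Sum out the deterministic slots, which keeps the kernel bounded in norm. Then replace $U_b$ by $U_b^*$ one slot at a time. Both vectors are centered given $([Z_i])_i$ and $\widehat Z$, and no $\zeta$-block contains another index. Hence two terms are orthogonal unless they have the same set of $\zeta$-blocks and the same set of $N$-indices, and the factors within a term are independent. The replacement thus costs at most $C\varepsilon_\ell^{1/2}$ in $L^2$, uniformly in $n$.

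Finally, $([Z],U^*)$ and $([\widehat Z],U^*)$ have the same law. Letting $n\to\infty$ and then $\ell\to\infty$ proves (4.3).

(iv) Let $\Pi_m$ be the orthogonal projection onto the functions of $\mathbf Z$ of Hoeffding degree at most $m$. We claim that for every $\xi\in L^2(\mathcal F_v)$ and $\varepsilon>0$ there is a sequence $P_n$, elementary on $[0,v]$, with
$$\limsup_n\|\Pi_m\xi-P_n\|_{L^2}\le\varepsilon.\tag{4.5}$$
We use induction on $m$; the case $m=0$ is trivial. The variables $\xi$ with this property form a closed subspace. It contains $L^2(\mathcal F_0)$, because $\mathbf Z$ is independent of $\mathcal F_0$. By the Kunita–Watanabe decomposition two cases remain, in both of which $\xi$ is the terminal value of a martingale $(\xi_t)$ starting at zero.

The variables $e_i=\mathbb E[\Delta_i\xi\mid\mathcal G_{i-1},\mathbf Z_i]$ are martingale differences. Since $(\mathbf Z_j)_{j>i}$ is independent of $\mathcal G_i$, we have $\mathbb E[\xi\mid\mathbf Z]=\mathbb E[\sum_ie_i\mid\mathbf Z]$.

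Suppose first that $(\xi_t)$ is orthogonal to $W$. Let $h$ be a $\mathcal G_{i-1}$-measurable function with $\mathbb E_{i-1}[h(\mathbf Z_i)^2]\le1$. By the construction in (i), $\mathbb E[h(\mathbf Z_i)\mid\mathcal G_{i-1}\vee\mathcal F]$ is the sum of a $\mathcal G_{i-1}$-measurable variable and a term $f(Y_i)$. The function $f$ vanishes outside a fixed ball and satisfies $\|f\|_*\le C_\eta$. Lemma 3.1(c) and duality give $\sum_i\mathbb Ee_i^2\le C_\eta n^{-1}\mathbb E\xi^2$. Hence $\Pi_m\xi\to0$.

Suppose next that $\xi=\int_0^v\alpha\,dW$ for a bounded adapted step process $\alpha$. By (4.2),
$$\sum_i\mathbb E|e_i-n^{-1/2}\alpha'_{(i)}\zeta_i|^2\to0,\qquad\alpha_t'=\alpha_t\sigma_t^{-1}\bar\sigma_t\mathbf 1\{t<\tau\wedge v\}.$$
The process $\alpha'$ is bounded, adapted and càdlàg. Approximating it by step processes, we reduce the claim to variables $\xi'S_n^j(s,t)$. Here $t\le v$, $\xi'$ is bounded and $\mathcal F_s$-measurable, and $S_n^j$ is a coordinate of $S_n$.

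Now $\mathbb E[\xi'\mid\mathbf Z]$ depends only on the $\mathbf Z_i$ with $(i-1)/n<s$, while $S_n^j(s,t)$ is a sum of centered functions of single later variables. Therefore
$$\Pi_m\big(\xi'S_n^j(s,t)\big)=(\Pi_{m-1}\xi')\,S_n^j(s,t).$$
By induction, $\Pi_{m-1}\xi'$ is approximated by sequences elementary on $[0,s]$. The error is independent of $S_n^j(s,t)$, and (4.5) follows.

(v) Let $\operatorname{var}_i$ be the variance with respect to $\mathbf Z_i$ alone. The quantity $\sum_i\mathbb E\operatorname{var}_i$ weights the squared norm of the $k$th Hoeffding component by $k$. Since $g$ is Lipschitz and $Q_n$ has bounded degree and norm,
$$m\,\|\Psi_n-\Pi_m\Psi_n\|_{L^2}^2\le\sum_i\mathbb E\operatorname{var}_i(\Psi_n)\le C.$$
Thus $\mathbb E[\xi\Psi_n]=\mathbb E[(\Pi_m\xi)\Psi_n]+O(m^{-1/2})$, uniformly in $n$. The first term tends to zero by (4.3) and (4.5). Letting $m\to\infty$ completes the proof. ∎

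### 4.3. Decoupling of $U$-statistics

We call $(T_n)$ *piecewise symmetric* if there are fixed points $0=t_0<\dots<t_p=1$ such that $T_n$ is invariant under all permutations preserving the groups $\{i:t_{l-1}<i/n\le t_l\}$. Ordinary and multi-sample $U$-statistics have this property, even if their kernels depend on $n$. The main result can now be stated.

**Theorem 4.2.** *Let $(T_n)$ be a $k$-admissible sequence of statistics of degree $d$. Assume that one of the following conditions holds:*

(a) *$X$ satisfies* (A$_\gamma$) *for some $\gamma>1/4$;*

(b) *$X$ satisfies* (A) *and $(T_n)$ is piecewise symmetric.*

*Then the vectors*
$$\big(\pi_j^{\boldsymbol\Phi}T_n(Y)\big)_{k\le j\le d}\qquad\text{and}\qquad\big(\pi_j^{\boldsymbol\Phi}T_n(\widehat Y)\big)_{k\le j\le d}$$
*are tight and stably equivalent. This holds jointly for finitely many such sequences. In particular, for $k=1$, the variables $T_n(Y)-m_n$ and $T_n(\widehat Y)-m_n$ are stably equivalent.*

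*Proof.* We write each component, up to $o_{\mathbb P}(1)$, as a finite sum of forms covered by Proposition 4.1, with the same kernels for $Y$ and $\widehat Y$. Tightness then follows from Lemma 3.2. Since $k$-admissibility implies $j$-admissibility for $j\ge k$, it suffices to do this for the component of order $k$.

(i) Write the Hoeffding decomposition under $\nu^{\otimes n}$ as
$$T_n(x)=\sum_{j}\sum_{\mathbf i\in[n]^j}h_j(\mathbf i;x_{\mathbf i}).$$
Here $h_j$ is invariant under simultaneous permutations of indices and arguments, vanishes unless the indices are distinct, and has $\nu$-mean zero in each argument. For sequences $u^p=(u^p_l)_{l\le n}$ of bounded functions define
$$\Gamma_{k,r}(u^1,\dots,u^r)(\mathbf i;x)=\binom{k+r}r\sum_{\mathbf l\in[n]^r}\int h_{k+r}(\mathbf i,\mathbf l;x,y)\prod_{p=1}^ru^p_{l_p}(y_p)\,\nu^{\otimes r}(dy).$$
If $\mu_l=(1+u_l)\nu$, then expanding $\delta_{x_l}=(\delta_{x_l}-\mu_l)+\mu_l$ gives
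$$\pi_k^\mu T_n(x)=\sum_{\mathbf i}\int h_k^u(\mathbf i)\,d\bigotimes_{p=1}^k(\delta_{x_{i_p}}-\mu_{i_p}),\qquad h_k^u=\sum_{r=0}^{d-k}\Gamma_{k,r}(u,\dots,u).\tag{4.6}$$
Centering a summand of (4.6) under $\nu$ in each argument returns $h_k^u(\mathbf i)$, and this operation is an orthogonal projection in $L^2(\nu^{\otimes k})$. For $\mu\in\mathcal P_n$ we have $\mu_l\ge\nu/2$, so (2.1) yields $|h_k^u|\le C$.

Now take step sequences $u_l^p=f_p\mathbf 1\{l>s_p\}$ with $0\le s_p\le n$, $\|f_p\|_\infty\le1$ and $\int f_p\,d\nu=0$. If $|z_p|\le1/(2d)$ for all $p$, then $u=\sum_pz_pu^p$ defines an element of $\mathcal P_n$. So $h_k^u$ is a polynomial in $z$ of degree at most $d$ that is bounded on a fixed cube. Its coefficient of $z_1\cdots z_r$ is therefore bounded, and it equals $r!\,\Gamma_{k,r}(u^1,\dots,u^r)$. The same argument applies to all orders $j\ge k$. By homogeneity,
$$|\Gamma_{j,r}(u^1,\dots,u^r)|\le C\prod_p\|f_p\|_\infty\qquad\text{for step sequences and }j\ge k.\tag{4.7}$$

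For $\mu=\boldsymbol\Phi$, formula (3.3) gives $u_l=\sum_m\theta^m_{(l)}\psi_m$. We treat the term $\Gamma_{k,r}(u,\dots,u)$ in (4.6) for each $r$.

(ii) Assume (b). The term equals $J(K;N,\dots,N,D,\dots,D)$, where $D_l=n^{-1/2}\theta_{(l)}$ and $K$ has coordinates
$$K(\mathbf i,\mathbf l)_{\mathbf m}=n^{r/2}\binom{k+r}r\int h_{k+r}(\mathbf i,\mathbf l;\cdot,y)\prod_p\psi_{m_p}(y_p)\,\nu^{\otimes r}(dy).$$
Fix $\mathbf i$ and a group for each $l_p$. The number of vectors $\mathbf l$ in these groups for which all indices are distinct is of order $n^r$, and $K(\mathbf i,\mathbf l)$ is the same for all of them. The indicator of a group is a difference of two steps. Hence (4.7) and (3.3) give $|K|\le C$.

Moreover, $D$ differs by a noise of size $o(1)$ from $\dot B$, where $B_t=\int_0^t\theta_s\,ds$. This process is regular and has no martingale part. So the term has the required form.

(iii) Assume (a). By (3.2), the process $\Theta_t=(\theta_t-\theta_0,\,t\theta_0)$ is regular, with values in $\mathbb K=\ell^2\oplus\ell^2$. We have
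$$u_l=\sum_{s=1}^n\sum_m\big(\Delta_s\theta^m\,\mathbf 1\{l>s\}+\theta_0^m/n\big)\psi_m.$$
The term therefore equals
$$\sum_{\mathbf i\in[n]^k}^{\ne}\sum_{\mathbf s\in[n]^r}\big(N_{i_1}\otimes\dots\otimes N_{i_k}\otimes\Delta_{s_1}\Theta\otimes\dots\otimes\Delta_{s_r}\Theta\big)(G(\mathbf i;\mathbf s)),\tag{4.8}$$
where $G(\mathbf i;\mathbf s)\in\mathbb H^{\otimes k}\otimes\mathbb K^{\otimes r}$ is deterministic. Its coordinates are the values of $\Gamma_{k,r}$ at the step sequences $\psi_{m_p}\mathbf 1\{l>s_p\}$ or $\psi_{m_p}$.

Let $E$ be a set of $s$-slots, possibly empty, and let $\nabla_E$ be the mixed difference in these slots. Each coordinate of $\nabla_EG$ either vanishes or is a constant multiple of a value of $\Gamma_{k+|E|,r-|E|}$ at the index $(\mathbf i,\mathbf s_E)$, integrated against $\prod_{p\in E}\psi_{m_p}$. Thus (4.7) and (3.3) yield
$$\sum_{\mathbf i}\sum_{\mathbf s_E}|\nabla_EG(\mathbf i;\mathbf s)|^2\le C,\qquad\text{uniformly in the remaining indices }s_p.\tag{4.9}$$

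Split (4.8) according to the partition of the $k+r$ slots into *cells* of equal indices. A cell is *mixed* if it contains an $i$-slot and at least one $s$-slot. In Section 7.3 we show, for both $N$ and $\widehat N$, that
$$\text{every partition with a mixed cell contributes }o_{\mathbb P}(1).\tag{4.10}$$

Consider a partition with no mixed cell and with $r'$ cells of $s$-slots. Let $K$ be $n^{-r'/2}G$, with one index for each cell. A cell of $j$ such slots then carries the noise $\sqrt n(\Delta_s\Theta)^{\otimes j}$. By (4.9) we have $|K|\le C$, and $|\nabla_lK|^2\le C/n$ for each cell consisting of a single $s$-slot.

For $j=1$ the noise is $\dot\Theta$. For $j=2$ it differs by a noise of size $O(n^{-1/2})$ from $\sqrt n\,\Delta_s[\Theta,\Theta]$, and the tensor quadratic variation $[\Theta,\Theta]$ is regular with no martingale part. For $j\ge3$ the noise has size $O(n^{-1/2})$. So each partition is either negligible by Lemma 3.2 or of the required form. ∎

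The exponent $1/4$ is needed only for (4.10). The next result, proved in Section 7.4, shows that it cannot be lowered.

**Proposition 4.3.** *For every $\gamma<1/4$ there are a two-dimensional process $X$ satisfying* (A$_\gamma$) *and a $1$-admissible sequence of degree $2$ with $m_n=0$, such that $T_n(\widehat Y)$ is tight and $T_n(Y)$ is not.*

**Remark 2.** Evenness cannot be dropped either, because $n^{-1/2}\sum_iY_i=X_1-X_0$ is $\mathcal F$-measurable. Our results concern finite-dimensional vectors of statistics. We do not treat functional convergence, jumps or the endpoint $\gamma=1/4$.

## 5. Stable limit theorems

### 5.1. Degenerate $U$-statistics

Let $H\in\mathbb H^{\otimes d}$ be symmetric, and put
$$U(H)^n=\binom nd^{-1}\sum_{i_1<\dots<i_d}H(Y_{i_1},\dots,Y_{i_d}).$$
Define
$$F=\int_0^1\Phi_{c_s}\,ds,\qquad\Sigma=\int_0^1(\Phi_{c_s}-F)^{\otimes2}\,ds,\qquad U(H)=\int H\,dF^{\otimes d}.$$
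Let $H_{k,j}$ be the function of $k-2j$ variables obtained by integrating the other variables of $H$ against $\Sigma^{\otimes j}\otimes F^{\otimes(d-k)}$. The *rank* $\mathsf r$ is the smallest $k\ge1$ for which $H_{k,0}$ is not almost everywhere constant. It is a random variable, and the limit in [20] at time $1$ is nondegenerate exactly on $\{\mathsf r=1\}$.

Conditionally on $\mathcal F$, take a Gaussian white noise on $[0,1]\times\mathbb R^q$ with intensity $ds\,\Phi_{c_s}(dx)$. For $f\in\mathbb H^{\otimes m}$, let $\mathcal I_m(f)$ be the $m$-fold Wiener–Itô integral of the function
$$(s_l,x_l)_{l\le m}\longmapsto\int f\,d\bigotimes_{l=1}^m(\delta_{x_l}-\Phi_{c_{s_l}}),$$
and let $\mathcal I_0$ be the identity.

**Theorem 5.1.** *Assume* (A) *and let $1\le k\le d$. In restriction to $\{\mathsf r=k\}$,*
$$n^{k/2}\big(U(H)^n-U(H)\big)\xrightarrow{\rm st}L_k=\binom dk\sum_{j=0}^{\lfloor k/2\rfloor}\frac{(-1)^j\,k!}{2^j\,j!\,(k-2j)!}\,\mathcal I_{k-2j}(H_{k,j}),$$
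*and $L_k$ has positive conditional variance on this set.*

*Proof.* The Hoeffding decomposition under $F^{\otimes n}$ reads $U(H)^n-U(H)=\sum_{k=1}^dU_k^n$, where
$$U_k^n=\binom dk\frac{(n-k)!}{n!}\sum_{\mathbf i\in[n]^k}^{\ne}\int H\,d\Big(\bigotimes_{l=1}^k(\delta_{Y_{i_l}}-F)\otimes F^{\otimes(d-k)}\Big).$$
We have $U_k^n=0$ on $\{\mathsf r>k\}$. The exceptional null set of arguments does not depend on $F$, because the Hilbert space valued map $x\mapsto H(x,\cdot)$ lies in its essential range almost everywhere. So it suffices to prove $n^{k/2}U_k^n\xrightarrow{\rm st}L_k$ for every $k$. We identify measures with their $\nu$-densities.

Put $D_i=\Phi_{(i)}-F$, expand $\delta_{Y_i}-F=N_i+D_i$, and give each factor the weight $n^{-1/2}$. Keep the indices of the factors $N$ distinct, and remove all other distinctness constraints by Möbius inversion over partitions. Each factor $D$ then either shares its index with a factor $N$ or belongs to a freely summed group.

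A free group of $p$ factors gives $n^{-p/2}\sum_iD_i^{\otimes p}$. In $\mathbb H^{\otimes p}$ this converges in probability to $\Sigma$ if $p=2$ and to zero otherwise; for $p=1$ we use (3.4).

A term in which some $D$ shares its index with an $N$ is $O_{\mathbb P}(n^{-1/2})$. To see this, expand $D_i=\Phi_{(i)}-F$ and apply Lemma 3.2 coordinatewise to the noises $N_i\otimes\Phi_{(i)}^{\otimes p}$, which have bounded size. Then integrate out $F$ and the free groups using the Cauchy–Schwarz inequality.

Only pairings of the factors $D$ remain. There are $k!/(2^jj!(k-2j)!)$ terms with $j$ pairs, each with Möbius coefficient $(-1)^j$. Put $m=k-2j$ and write $H=\sum_pf_p\otimes e_p$ for a fixed orthonormal basis $(e_p)$ of $\mathbb H^{\otimes(d-m)}$. Up to $o_{\mathbb P}(1)$, each such term equals
$$\sum_pJ_m^n(f_p)\,\langle e_p,\Sigma^{\otimes j}\otimes F^{\otimes(d-k)}\rangle,\qquad J_m^n(f)=n^{-m/2}\sum_{\mathbf i}^{\ne}(N_{i_1}\otimes\dots\otimes N_{i_m})(f).$$
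By Lemma 3.2 the series can be truncated uniformly in $n$. It remains to show that $J_m^n(f)\xrightarrow{\rm st}\mathcal I_m(f)$, jointly for finitely many $m$ and symmetric $f$.

The variable $J_m^n(f)$ is the top Hoeffding component of an $m$-admissible symmetric statistic. By Theorem 4.2(b) we may replace $N$ by $\widehat N$, and the classical argument of [21] applies. By linearity and density we may take $f=h^{\otimes m}$ with $h$ bounded. Newton's identities express the sum through the power sums $n^{-p/2}\sum_i\widehat N_i(h)^p$. Conditionally on $\mathcal F$, these converge to $\mathcal I_1(h)$ for $p=1$, to its variance for $p=2$, and to zero for $p\ge3$. The resulting Hermite polynomial is $\mathcal I_m(h^{\otimes m})$.

Finally, suppose that $\mathcal I_k(H_{k,0})$ has conditional variance zero. Centering its kernel under $F$ shows that the $k$th Hoeffding component of $H_{k,0}$ under $F^{\otimes k}$ vanishes. This is impossible on $\{\mathsf r=k\}$. ∎

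For $d=k=2$ the limit is $\mathcal I_2(H)-\int H\,d\Sigma$. Thus a time-varying volatility can create an asymptotic bias, although the kernel is even.

### 5.2. A fourth moment theorem

De Jong's theorem [6] (see also [7]) concerns standardized Hoeffding components of a fixed order for independent variables. It states that they are asymptotically normal if their fourth moments tend to $3$ and the largest influence of a single variable tends to zero. Write $\widehat S_n=\pi_k^{\boldsymbol\Phi}T_n(\widehat Y)=\sum_{|A|=k}\widehat S_{n,A}$ for the sum that defines $\pi_k^{\boldsymbol\Phi}$.

**Theorem 5.2.** *Under the assumptions of Theorem 4.2, suppose that, in probability,*
$$\mathbb E[\widehat S_n^2\mid\mathcal F]\to v^2,\qquad\mathbb E[\widehat S_n^4\mid\mathcal F]\to3v^4,\qquad\max_i\sum_{A\ni i}\mathbb E[\widehat S_{n,A}^2\mid\mathcal F]\to0.$$
*Then $\pi_k^{\boldsymbol\Phi}T_n(Y)\xrightarrow{\rm st}v\,\mathcal Z$, where $\mathcal Z\sim\mathcal N(0,1)$ is independent of $\mathcal F$.*

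*Proof.* Every subsequence has a further subsequence along which the three limits hold almost surely. Along it, the conditional law of $\widehat S_n$ converges to $\mathcal N(0,v^2)$. This follows from de Jong's theorem on $\{v\ne0\}$ and from Chebyshev's inequality on $\{v=0\}$. Now apply Theorem 4.2. ∎

## 6. Statistical applications

In this section we take $\nu(x)\propto e^{-|x|}$.

### 6.1. Correlation integral

Let $q=1$ and assume (A). For $r_n\to0$ consider the number of close pairs
$$C_n=\#\big\{i<j:\ \big||Y_i|-|Y_j|\big|\le r_n\big\}.$$
Let $m_n$ be the conditional mean of the same count for $\widehat Y$, and put
$$\varrho=\int_0^\infty\Big(2\int_0^1\varphi_{c_s}(x)\,ds\Big)^2dx.$$
Then $m_n/(n^2r_n)\to\varrho$ almost surely.

**Proposition 6.1.** (i) *If $n^2r_n\to\lambda\in(0,\infty)$, then $C_n$ converges stably to a variable that is conditionally Poisson with mean $\lambda\varrho$.*

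(ii) *If $n^2r_n\to\infty$ and $nr_n\to0$, then $(C_n-m_n)/\sqrt{C_n}\xrightarrow{d}\mathcal N(0,1)$.*

*Proof.* By (2.2), the two Hoeffding components have variances $O(n^3r_n^2)$ and $O(n^2r_n)$. Hence $C_n/\sqrt{n^2r_n}$ is $1$-admissible.

For $\widehat Y$ we use the Chen–Stein bound for dissociated indicators [2]. The conditional total variation distance to the Poisson law with mean $m_n$ is at most $1\wedge m_n^{-1}$ times a sum, over overlapping pairs, of products of probabilities and joint probabilities. This sum is $O(n^3r_n^2)$, so the distance is $O(nr_n)$. Both claims follow from Theorem 4.2(b). ∎

In particular, $n^2$ times the smallest gap between the $|Y_i|$ converges stably to a conditionally exponential variable with rate $\varrho$.

### 6.2. Randomization tests

Let $O$ be an orthogonal matrix with $O^2=I$, and consider the hypothesis
$$H_0:\ Oc_tO^\top=c_t\quad\text{for all }t.$$
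For $q=2$, the choice $O=\operatorname{diag}(1,-1)$ means zero spot correlation. Exchanging the two coordinates means equal volatilities.

Let $T_n=\sum_{|A|=d}H_{n,A}$ with $\sum_A\|H_{n,A}\|^2_{L^2(\nu^{\otimes d})}\le C$. Suppose that each kernel is even in each argument and changes sign when $O$ is applied to one argument. Draw independent symmetric signs $\epsilon_i^b$, $1\le b\le B$, and put
$$T_n^0=T_n(Y),\qquad T_n^b=\sum_A\Big(\prod_{i\in A}\epsilon_i^b\Big)H_{n,A}(Y_A).$$

**Proposition 6.2.** *Assume $H_0$ and* (A$_\gamma$) *with $\gamma>1/4$. Then $(T_n^0,\dots,T_n^B)$ is tight, and all its limit laws are exchangeable. If these laws have no ties, the test that rejects when $T_n^0$ is among the $m$ largest values has asymptotic level $m/(B+1)$.*

*Proof.* Given the signs, each of the statistics is $d$-admissible. Under $H_0$ it equals its own top Hoeffding component. By Theorem 4.2(a) and dominated convergence we may replace $Y$ by $\widehat Y$. The conditional law of $\widehat Y$ is unchanged when $O$ is applied to any subset of its entries, so the vector is then exactly exchangeable. ∎

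### 6.3. Wilcoxon statistic

Let $q=1$, assume (A), and fix $t\in(0,1)$. A law of large numbers for
$$\mathrm{WL}_t^n=n^{-2}\sum_{i\le nt<j}\mathbf 1\{|Y_i|\le|Y_j|\}$$
was proved in [20, Section 6.3], where the central limit theorem was left open. At a fixed time it follows directly from Theorem 4.2.

Put $F_-=\int_0^t\Phi_{c_s}ds$, $F_+=\int_t^1\Phi_{c_s}ds$ and $\mathrm{WL}_t=(F_-\otimes F_+)(|x|\le|y|)$. Let $g_s(x)=F_+(\{y:|y|\ge|x|\})$ for $s\le t$, and $g_s(x)=F_-(\{y:|y|\le|x|\})$ for $s>t$. Then
$$\sqrt n\,(\mathrm{WL}_t^n-\mathrm{WL}_t)\xrightarrow{\rm st}\Big(\int_0^1\operatorname{var}_{\Phi_{c_s}}(g_s)\,ds\Big)^{1/2}\mathcal Z.$$
Indeed, $\sqrt n\,\mathrm{WL}_t^n$ is $1$-admissible and piecewise symmetric. By (3.4), its centering $m_n$ differs from $\sqrt n\,\mathrm{WL}_t$ by $O_{\mathbb P}(n^{-1/2})$. For $\widehat Y$, its second Hoeffding component has variance $O(1/n)$, and Lindeberg's theorem applies to the first.

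## 7. Proofs of some technical results

### 7.1. Reduction to (3.1) and (3.2)

First replace $X$ by $(X,V)$, $W$ by $(W,V)$, and $\nu$ by its product with a Laplace law. The statistics ignore the new coordinates, so evenness, admissibility and the Hoeffding components are unchanged. This removes $\tilde v$.

Next replace $\sigma$ by $c^{1/2}$ and $W$ by the Brownian motion $\int c^{-1/2}\sigma\,dW$. By Itô's formula this preserves (A), and also (A$_\gamma$) for $\gamma<1/2$.

It suffices to prove our assertions for models that agree with the given one with probability arbitrarily close to one. Take a stopping time $\tau$ before which all coefficients and $\sigma^{-1}$ are bounded. Under (A) we stop $\sigma$ at $\tau$ and set $a=0$ afterwards. On $\{\tau=0\}$ we take $\sigma=I$.

Under (A$_\gamma$) we first decrease $\gamma$ slightly. The Hölder seminorm of $\tilde\sigma$ on $[0,t]$ is then continuous in $t$, so we may also assume that it is bounded up to $\tau$. Put
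$$\sigma_t^*=\sigma_{t\wedge\tau}+\tilde\sigma_\tau(W_t-W_{t\wedge\tau}),$$
and use the volatility $\rho(\sigma^*)\sigma^*+(1-\rho(\sigma^*))I$. Here $\rho$ is a smooth cutoff, compactly supported in the positive definite cone and equal to one on the range of $\sigma$ up to $\tau$. Itô's formula and the Burkholder inequality give (3.2).

Finally, Girsanov's theorem removes $a$ and changes $\tilde a$ by a bounded process. Tightness, stable equivalence and stable convergence are invariant under an equivalent change of measure on $\mathcal F$.

### 7.2. Proof of Lemma 3.1

Fix $i$ and put $\varepsilon=n^{-1/2}$. Rescale $I_i$ to $[0,1]$: set $y_t=\sqrt n(X_{(i-1+t)/n}-X_{(i)})$ and write $c_t$ for $c_{(i-1+t)/n}$. All expectations and $L^2$-norms are conditional on $\mathcal F_{(i-1)/n}$. Let $P_s$ denote convolution with $\Phi_{s\Lambda I}$. It suffices to prove the estimates for a countable dense family of smooth test functions with compact support.

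Let $g$ be smooth and bounded with bounded derivatives, let $r\in(0,1]$, and put
$$u(t,x,c)=\int g(x+z)\,\Phi_{(r-t)c}(dz).$$
Then $\partial_tu+\frac12\operatorname{tr}(c\,\partial_x^2u)=0$ and $\partial_cu=\frac12(r-t)\partial_x^2u$. Itô's formula for $u(t,y_t,c_t)$ gives
$$g(y_r)=\int g\,d\Phi_{c_0}+M_r+\int_0^rA_t\,dt,\tag{7.1}$$
where $M$ is a square integrable stochastic integral with respect to $W$, and
$$A_t=\varepsilon(r-t)\langle e_t,\partial_x^3u\rangle+\varepsilon^2(r-t)\langle e_t',\partial_x^2u\rangle+\varepsilon^2(r-t)^2\langle e_t'',\partial_x^4u\rangle.$$
The tensors $e,e',e''$ are bounded. The first is half the density of $[X,c]$, so $\|e_t-e_0\|_{L^2}\le Cw_i$. Bounds for the derivatives of Gaussian densities yield, for $m\le5$,
$$|\partial_x^mu(t,x,c)|\le C(r-t)^{-m/2}P_{r-t}|g|(x),\qquad|A_t|\le C\varepsilon(r-t)^{-1/2}P_{r-t}|g|(y_t).\tag{7.2}$$

Let $f\ge0$, and consider the bounded function $m(r)=\mathbb E[P_{1-r}f(y_r)]$. Apply (7.1) and (7.2) to $g=P_{1-r}f$. The semigroup property gives
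$$m(r)\le C\int f\varphi^*+C\varepsilon\int_0^r(r-t)^{-1/2}m(t)\,dt.$$
For large $n$ the last term is at most $\frac12\sup m$. Hence $\sup m\le C\int f\varphi^*$. This is an inequality between measures, so it extends to all Borel functions $f\ge0$. With Jensen's inequality we obtain
$$\mathbb E\big[P_{1-t}|f|(y_t)\big]\le C\int|f|\varphi^*,\qquad\big\|P_{1-t}|f|(y_t)\big\|_{L^2}\le C\|f\|_*.\tag{7.3}$$

Now take $g=f$ and $r=1$. By (7.2) and (7.3), the integral $\int_0^1A_t\,dt$ has $L^1$-norm at most $C\varepsilon\int|f|\varphi^*$ and $L^2$-norm at most $C\varepsilon\|f\|_*$. The first bound proves (a). The second proves (c), because $M$ is orthogonal to $M^\perp$.

For (b), let $f$ be even. The terms of $A_t$ with the factor $\varepsilon^2$ contribute $O(\varepsilon^2\|f\|_*)$. In the remaining term we replace $(e_t,c_t)$ by $(e_0,c_0)$. We use (7.2) with $m=3$ and $m=5$, (7.3) and the Cauchy–Schwarz inequality. The expected error is at most $C\varepsilon w_i(1-t)^{-1/2}\|f\|_*$.

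What is left is $\varepsilon\,\mathbb E[g_t(y_t)]$, where
$$g_t(x)=(1-t)\langle e_0,\partial_x^3u(t,x,c_0)\rangle.$$
This function is odd, and $|g_t|\le C(1-t)^{-1/2}P_{1-t}|f|$. Apply (7.1) to $g_t$ with $r=t$. The Gaussian integral vanishes, so (7.2) and (7.3) give $|\mathbb E[g_t(y_t)]|\le C\varepsilon(1-t)^{-1/2}\|f\|_*$. Integration over $t$ proves (b). ∎

### 7.3. Proof of (4.10)

Fix a partition with at least one mixed cell. As before, each cell consisting only of $s$-slots carries a noise of bounded size and contributes a factor $n^{-1/2}$ to the kernel $K$. A mixed cell containing $j$ of the $s$-slots carries the noise $N_i\otimes(\Delta_i\Theta)^{\otimes j}$. Put
$$\lambda_1=1/4,\qquad\lambda_2=3/8,\qquad\lambda_j=1/2\quad(j\ge3).$$
We show that $|K|\le C\prod n^{\lambda_j}$, where the product runs over the mixed cells, and that the noise of a mixed cell has size $o(n^{-\lambda_j})$. Lemma 3.2 then gives (4.10).

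(i) Let $g$ be a Hilbert space valued function of $j$ indices. We claim that
$$\max_s|g(s,\dots,s)|^2\le Cn^{2\lambda_j}\mathcal Q(g).\tag{7.4}$$
Here $\mathcal Q(g)$ is a finite sum of terms, each an average of $\sum_{\mathbf s_E}|\nabla_Eg|^2$ over some values of the indices outside $E$.

For $j\ge3$, bound the maximum by the sum. For $j=1$, use (3.5) with $\ell=\lfloor n^{1/2}\rfloor$. For $j=2$, inequality (3.5) with $\ell=\lfloor n^{1/4}\rfloor$ gives
$$\max_s|g(s,s)|^2\le Cn^{-1/4}\sum_s|g(s,s)|^2+Cn^{1/4}\sum_s\big(|\nabla_1g(s,s)|^2+|\nabla_2g(s-1,s)|^2\big).$$
In the last sum, apply the case $j=1$ to the index that is not differenced. This proves (7.4).

Now bound $|K|^2$ by maximizing over the common value of the $s$-indices in each mixed cell. Apply (7.4) to these cells one after another, sum over $\mathbf i$, and use (4.9). This gives the asserted bound for $|K|$.

(ii) Replace $\Delta_i\Theta$ in the mixed cells by $\Delta_i\Theta\,\mathbf 1\{|\Delta_i\Theta|\le n^{-\gamma}\}$. Since $\gamma<1/2$, the Burkholder inequality shows that nothing changes with probability tending to one. It also shows that the conditional moments of the removed part decay faster than any power of $n$. The martingale part of the truncated noise has size $O(n^{-j\gamma})$.

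For $j\ge2$, the conditional mean has norm $O(n^{-j/2})$, so the $D$-part has size $O(n^{(1-j)/2})$.

For $j=1$, let $h\in\mathbb H\otimes\mathbb K$, and let $\beta$ be the diffusion coefficient of $\Theta$. By (3.2),
$$\sqrt n\,\Delta_i\Theta=\beta_{(i)}\sigma_{(i)}^{-1}Y_i+O(n^{-\gamma})$$
in conditional $L^2$-norm. The function $y\mapsto\langle h(y)-\int h\,d\Phi_{(i)},\,\beta_{(i)}\sigma_{(i)}^{-1}y\rangle$ is odd. By Lemma 3.1(a), its conditional expectation at $Y_i$ is $O(n^{-1/2}|h|)$. So the conditional mean of the noise has norm $O(n^{-1/2-\gamma})$, and the $D$-part has size $O(n^{-\gamma})$.

For $\widehat N$ all conditional means vanish. Since $\gamma>1/4$, the size is $o(n^{-\lambda_j})$ in every case. ∎

### 7.4. Proof of Proposition 4.3

Choose $h\in(\gamma,1/4)$ and set
$$v_t=\int_0^t(t-s)^{h-1/2}\,dW_s^1,\qquad\rho_t=\int_0^tv_s\,dW_s^1,\qquad\sigma_t=\operatorname{diag}(1,e^{\rho_t}),\qquad a=0.$$
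Then (A$_\gamma$) holds. Let $T_n=0$ unless $n=\ell^2$. In that case cut $[n]$ into $\ell$ blocks of length $\ell$, write $x_i=(x_{i,1},x_{i,2})$, and define
$$A_b=\ell^{-1/2}\sum_{i\in b}(x_{i,1}^2-1),\qquad B_b=\ell^{-1}\sum_{i\in b}\log|x_{i,2}|,\qquad T_n=\sum_{b=2}^{\ell-1}A_b(B_{b+1}-B_{b-1}).$$

Under $\mu\in\mathcal P_n$, the variances of $A_b$ and $B_b$ are $O(1)$ and $O(1/\ell)$. Their means are $O(\sqrt\ell)$ and $O(1)$, and they change a bounded number of times as $b$ varies. Center both factors, and use summation by parts for the term containing the means of $A_b$. This gives $\operatorname{var}_\mu(T_n)\le C$, so $(T_n)$ is $1$-admissible.

For $\widehat Y$, the $A_b$ are independent and centered, and they are independent of $\mathcal F$ and of the $B_b$. Hence $m_n=0$ and
$$\mathbb E[T_n(\widehat Y)^2]=2\sum_b\mathbb E(B_{b+1}-B_{b-1})^2\le C.$$

For $Y$ we have $\log|Y_{i,2}|=\rho_{(i)}+\log|Z_i|+O_{L^2}(n^{-1/2})$, where the $Z_i$ are i.i.d. standard normal and independent of $W^1$. The last two terms contribute $O(1)$ to $T_n(Y)$ in $L^1$. The first contributes
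$$R_n=\sum_bA_b(\bar\rho_{b+1}-\bar\rho_{b-1}),$$
where $\bar\rho_b$ is the average of $\rho_{(i)}$ over block $b$.

For $i\in b$, the increment $\Delta_i\rho$ has coefficient one in $\bar\rho_{b+1}-\bar\rho_{b-1}$. The variable $Y_{i,1}^2-1$ is uncorrelated with $\Delta_j\rho$ for $j\ne i$, and the Itô isometry gives
$$\mathbb E[(Y_{i,1}^2-1)\Delta_i\rho]=2n\int_0^{1/n}\!\!\int_0^tu^{h-1/2}\,du\,dt=C_h\,n^{-1/2-h},\qquad C_h>0.$$
Therefore
$$\mathbb ER_n=C_h(\ell-2)\,\ell^{1/2}\,n^{-1/2-h}\sim C_h\,n^{1/4-h}\to\infty.$$
The variables $R_n$ lie in the sum of the Wiener chaoses of order at most four, where tight sequences are bounded in $L^2$ [14, Chapter 6]. So $R_n$ is not tight, and neither is $T_n(Y)$. ∎
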